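\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Csol}{\mathcal{C}^{\mathrm{sol}}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bC}{\mathbf{C}}
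\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{The Dynamical Yukawa$_2$ Model\\ via Cameron--Martin Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local well-posedness theorem of Chandra, Hairer and Peev for the
dynamical Yukawa$_2$ model. At each point of their localised CAR algebra, the fermionic noise is a
finite sum of Cameron--Martin functions with bounded operator coefficients. Every product involving
a fermion is therefore classically defined there, and one contraction argument in spatial H\"older
spaces suffices. The proof also shows that convergence in the localised algebras requires neither
the fermionic counterterm nor the regularisation of the fermionic covariance.
\end{abstract}

\setcounter{tocdepth}{2}
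\tableofcontents

\section{Introduction}

Stochastic quantisation \cite{PW81} seeks to obtain a Euclidean field theory as the equilibrium of
a stochastic PDE. For a scalar field in two dimensions, Da Prato and Debussche \cite{DD03} solved
this equation by subtracting the linear solution and treating its Wick powers as given
coefficients. A basic theory that also contains fermions is the Yukawa$_2$ model \cite{GJ71,OS73}.
Its fermionic noise anticommutes, so the equation takes values in an operator algebra. Wick powers
of the fermionic linear solution need not be bounded operators, which obstructs a fixed point
argument in the operator norm.

\subsection{Earlier Work on Fermionic SPDEs}

Albeverio, Borasi, De Vecchi and Gubinelli \cite{ABDG22} developed fermionic Langevin dynamics in
the presence of an ultraviolet cut-off. De Vecchi, Fresta and Gubinelli \cite{DFG22} removed the
cut-off in purely fermionic models, using a flow in the scale parameter.

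Chandra, Hairer and Peev \cite{CHP25a} treated a singular Langevin dynamic by \emph{localisation}.
Building on Dubois-Violette \cite{DV75}, they regard finite-dimensional subspaces $b$ of the
one-particle space as points, and solve the equation in an algebra $\cA_n$ whose norm is a supremum
over points of dimension at most $n$. They construct the fermionic Wick square from number operator
estimates, and the boson--fermion products from vector-valued hypercontractivity. The remainder
equation is then solved in singular space-time H\"older spaces, with the help of a variant of the
reconstruction theorem of \cite{Hai14}. In \cite{CHP25b} the same authors go beyond the
Da Prato--Debussche regime by developing regularity structures with values in such algebras.

We keep their algebras and their counterterms, but use none of these tools. Our starting point is
that the value of the noise $\bPsi$ at a point $b$ is
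\begin{equation}\label{e:idea}
 \pi_b\bPsi(t,x)=\sum_{j=1}^{\dim b}h_j(t,x)\,\theta_j\;,\qquad
 \|\theta_j\|\le 2\;,\qquad \|h_j\|_{L^2_tH^{1/2+\delta}_x}\lesssim1\;,
\end{equation}
where $\delta\ge0$ is the regularisation parameter of the model. This is a function, and the bounds
do not depend on $b$. A space-time H\"older norm of $\bPsi$ cannot see this regularity, because
$h_j$ may concentrate anywhere as $b$ varies. We therefore use $L^q$ norms in time and take the
supremum over $b$ only after solving the equation. The norm in which convergence is asserted is
itself a supremum, so it commutes with the supremum over $b$.

The closest earlier observation is the remark ending \cite[Section~4.2.1]{CHP25a}: if all points
are spanned by sufficiently regular functions, no fermionic renormalisation is needed. We show that
arbitrary points are regular enough, uniformly. That Cameron--Martin functions behave better than
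their H\"older regularity suggests is familiar in commutative stochastic analysis; see
Sch\"onbauer \cite{Sch18} for general singular SPDEs. The subtraction of the linear solution, and
the use of a space of the form $C_tE\cap L^q_tF$, come from \cite{DD03}.

\subsection{Overview of the Main Result}

The unknown is $u=(\phi,V)$, where $\phi$ is the boson and $V=(\upsilon,\bar\upsilon)$ is a pair of
two-component spinors on $\T^2=\R^2/\Z^2$. Fix $m,M>0$ and $g,\lambda\in\R$, and put
\[
 \slashed\nabla=\begin{pmatrix}0&-\partial_1+i\partial_2\\-\partial_1-i\partial_2&0\end{pmatrix},
 \qquad
 \D=\begin{pmatrix}\slashed\nabla+M&0\\0&-\overline{\slashed\nabla}+M\end{pmatrix}.
\]
With $Q(V)=\sum_{i=1}^2(\D V)^{i+2}(\D V)^i$, the system is
\begin{equation}\label{e:system}
\begin{aligned}
 \partial_t\phi&=(\Delta-m^2+C^1_\eps)\phi-g\big(Q(V)-C^2_\eps\big)-\lambda\phi^3+\xi_\eps\;,\\
 \partial_tV&=(\Delta-M^2)V-g\,\phi\,\D V+\Psi_\eps\;.
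\end{aligned}
\end{equation}
Here $\xi$ is a real space-time white noise and $\Psi=(\psi,\bar\psi)$ is the fermionic noise of
Section~\ref{s:noise}, which takes values in the CAR algebra $\CA$. The subscript $\eps\in(0,1]$
denotes convolution with $\rho_\eps(t,x)=\eps^{-4}\rho(\eps^{-2}t,\eps^{-1}x)$, where
$\rho\in C_c^\infty(\R^3;\R)$ has integral one.

Section~\ref{s:alg} constructs $C^*$-algebras and homomorphisms
\[
 \CA\xleftarrow{\ \digamma\ }\fA_\infty\xrightarrow{\ \pi_n\ }\cA_n\;,
\]
and an $\fA_\infty$-valued noise $\bPsi$ with $\digamma\bPsi=\Psi$. Given an $\fA_\infty$-valued
function $\bC_\eps$ with $\digamma\bC_\eps=C^2_\eps$, the \emph{lifted system} is \eqref{e:system}
with $(\Psi_\eps,C^2_\eps)$ replaced by $(\bPsi_\eps,\bC_\eps)$ in $\fA_\infty$, or by the image of
this pair in $\cA_n$.

Throughout, we assume that
\begin{equation}\label{e:range}
 \delta\ge0\;,\qquad 0<\kappa<\tfrac12\;,\qquad
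 \tfrac13<\gamma<\min\{1,\tfrac12+\delta\}\;.
\end{equation}
For a Banach algebra $A$, the state space is $E(A)=\CC^{-\kappa}(A)\times\CC^\gamma(A)^4$, and
$\Csol(A)$ is the space of $E(A)$-valued paths that may blow up; see Section~\ref{s:notation}.

\begin{theorem}\label{t:main}
There are constants $C^1_\eps,C^2_\eps$ and smooth functions $\bC_\eps$ with values in the centre of
$\fA_\infty$, independent of $g$ and $n$, such that $\digamma\bC_\eps=C^2_\eps$ and the following
holds.
\begin{enumerate}
\item For $\eps>0$ and any initial condition in the state space, the system \eqref{e:system} in
$\CA$ and the lifted systems in $\fA_\infty$ and $\cA_n$ have unique maximal solutions. Every
initial condition in $E(\CA)$ has a preimage in $E(\fA_\infty)$. As long as the solution in
$\fA_\infty$ exists, $\digamma$ and $\pi_n$ map it to the solutions in $\CA$ and $\cA_n$.

\item Fix $n$ and $u_0\in E(\cA_n)$, and let $u_\eps$ be the solution in $\cA_n$ started from $u_0$.
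There is a random $u\in\Csol(\cA_n)$ with $u(0)=u_0$ such that, for every $L>0$,
\begin{equation}\label{e:conv}
 \sup_{t\le\tau_L}\|u_\eps(t)-u(t)\|_{E(\cA_n)}\longrightarrow0
 \quad\text{in probability as }\eps\downarrow0\;,
\end{equation}
where $\tau_L=1\wedge\inf\{t:\|u(t)\|_{E(\cA_n)}\ge L\}$.

\item The limit does not depend on $\rho$. It is a continuous function of $u_0$ and of the first
three Wick powers of the bosonic linear solution. For $n\le n'$, the projection
$\cA_{n'}\to\cA_n$ maps the limit in $\cA_{n'}$, as long as it exists, to the limit in $\cA_n$
with the projected initial condition.
\end{enumerate}
The same statements hold if $C^2_\eps$ and $\bC_\eps$ are replaced by $0$.
\end{theorem}

\begin{proof}
The counterterms are defined in Section~\ref{s:noise}, and the three statements are proved in
Section~\ref{s:end}.
\end{proof}

\begin{remark}
Taking $0<\kappa<\delta<\frac12$ and $\gamma=\frac12+\delta-\kappa$ gives the main theorem
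\cite[Theorem~1.4]{CHP25a}, with the rough operator-valued initial data and the topology specified
in Section~5 of that paper. Convergence in their projective solution space means convergence for
each $n$, together with the compatibility in part~3. They express the limit through an auxiliary
solution map on enhanced noises with eight components. We do not construct that map: its role is
played by the map in part~3, whose noise input consists of three scalar distributions.
\end{remark}

\begin{remark}
The theorem includes the unregularised covariance, $\delta=0$. However, our bounds grow with $n$,
and we make no claim about correlation functions. In particular, at $\delta=0$ we do not insert the
additional mass counterterm predicted in \cite[Section~3.2]{CHP25a}, and we do not identify our
limit with a solution renormalised in that way. The conclusion is rather that convergence in a
fixed $\cA_n$ does not force any renormalisation of fermionic loops.
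\end{remark}

\subsection{Notations and Conventions}\label{s:notation}

Banach algebras are complex and unital, with $\|1\|=1$, and scalars are identified with multiples
of the unit. Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\T^2$. We write
$\CC^\beta(A)$ for the completion of the $A$-valued trigonometric polynomials under
\[
 \|f\|_\beta=\sup_{j}\sup_{x}\,2^{j\beta}\|\Delta_jf(x)\|_A\;.
\]
This is the H\"older--Besov norm. The space contains the usual H\"older--Besov space of exponent
$\beta+\varsigma$ for every $\varsigma>0$; the same margin is imposed on the initial data in
\cite[Section~5.1]{CHP25a}. Appendix~\ref{a:besov} lists the inequalities that we use.

The space $\Csol(A)$ consists of the continuous paths $u\colon[0,1]\to E(A)\cup\{\infty\}$ that stay
at $\infty$ once they reach it, where tending to $\infty$ means that the norm diverges. We set
$\|u\|_T=\sup_{t\le T}\|u(t)\|_E$, and any expression involving the point $\infty$ has infinite
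norm. We write $u_k\to u$ if $\|u_k-u\|_T\to0$ for every $T$ with $u(T)\ne\infty$. This implies
convergence in the sense of \cite[Appendix~A.3]{CHP25a}, namely uniform convergence up to the first
time at which either norm reaches any given level.

Space-time frequencies are $\zeta=(\tau,k)\in\R\times2\pi\Z^2$. We put $\ang{k}=(1+|k|^2)^{1/2}$ and
$[\zeta]=(|\tau|+\ang{k}^2)^{1/2}$. Let $K$ and $G$ be the heat kernels of $\partial_t-\Delta+m^2$
and $\partial_t-\Delta+M^2$ on $\R\times\T^2$, and periodise $\rho_\eps$ in space. Since $\hat\rho$
is bounded and Lipschitz with $\hat\rho(0)=1$,
\begin{equation}\label{e:symbols}
 |\hat K(\zeta)|+|\hat G(\zeta)|\lesssim[\zeta]^{-2}\;,\qquad
 |1-\hat\rho_\eps(\zeta)|\lesssim\eps^\nu[\zeta]^\nu\quad(0\le\nu\le1)\;.
\end{equation}

\section{The Extended CAR Algebra}\label{s:alg}

The definitions in this section are those of \cite{CHP25a}. Let $\h$ be a separable Hilbert space,
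with inner product linear in the second argument, and let $J$ be antiunitary with $J^2=-1$. The CAR
algebra $\CA$ is the $C^*$-algebra generated by the creation and annihilation operators
$\alpha^\dagger(f)$, $\alpha(f)$ on the antisymmetric Fock space over $\h$. Recall from
\cite[Section~5.2]{BR97} that $[\alpha(f),\alpha^\dagger(f')]_+=\ang{f,f'}$ and
$\|\alpha(f)\|=\|f\|$. The fermionic field and its covariance in the vacuum state $\omega$ are
\begin{equation}\label{e:field}
 \Psi(f)=\alpha^\dagger(f)+\alpha(Jf)\;,\qquad \omega\big(\Psi(f)\Psi(f')\big)=\ang{Jf,f'}\;.
\end{equation}

Let $\fA$ be the free unital $*$-algebra on symbols $\ba^\dagger(f)$ that are linear in $f\in\h$,
with adjoints $\ba(f)$. Put $\bPsi(f)=\ba^\dagger(f)+\ba(Jf)$. For a closed subspace $b\subset\h$
with orthogonal projection $P_b$, define a $*$-homomorphism
\[
 \pi_b\colon\fA\to\CA\;,\qquad \pi_b\ba^\dagger(f)=\alpha^\dagger(P_bf)\;,
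\]
and set $\digamma=\pi_\h$. Here the CAR algebra of $b$ is regarded as a subalgebra of $\CA$.

Fix a \emph{filtration}, that is, an increasing sequence of non-empty families $\Gamma_n$ of
$J$-invariant subspaces of dimension at most $n$, whose union $\Gamma_\infty$ satisfies
\begin{equation}\label{e:dense}
 \inf_{b\in\Gamma_\infty}\sum_{f\in\mathcal F}\|f-P_bf\|^2=0
 \qquad\text{for every finite }\mathcal F\subset\h\;.
\end{equation}
For example, $\Gamma_n$ may consist of all such subspaces.\footnote{In \cite{CHP25a} the union of
the subspaces is assumed dense, and $\Gamma_\infty$ is used as a directed set in Appendix~C. This
gives \eqref{e:dense}. Conversely, \eqref{e:dense} is necessary for $\digamma$ to extend to
$\fA_\infty$: apply $\|\digamma a\|\le\|a\|_\infty$ to
$a=\sum_{f\in\mathcal F}[\ba(f),\ba^\dagger(f)]_+$. We use it only in Lemma~\ref{l:digamma}.}
Let $\cA_n$ and $\fA_\infty$ be the Hausdorff completions of $\fA$ for the $C^*$-seminorms
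\[
 \|a\|_n=\sup_{b\in\Gamma_n}\|\pi_ba\|\;,\qquad \|a\|_\infty=\sup_{b\in\Gamma_\infty}\|\pi_ba\|\;.
\]
These are finite, since they are finite on the generators. The identity of $\fA$ induces the maps
$\pi_n\colon\fA_\infty\to\cA_n$ and $\cA_{n'}\to\cA_n$ for $n\le n'$. The extended CAR algebra is the
projective limit of the $\cA_n$. Each $\pi_b$ with $b\in\Gamma_n$ extends to $\cA_n$, and
exchanging suprema gives
\begin{equation}\label{e:sup}
 \|u\|_{E(\cA_n)}=\sup_{b\in\Gamma_n}\|\pi_bu\|_{E(\CA)}\;,
\end{equation}
where the norm on $E$ is the maximum of the norms of the five components.

\begin{lemma}\label{l:digamma}
The map $\digamma$ extends to a surjective $*$-homomorphism $\fA_\infty\to\CA$.
\end{lemma}

\begin{proof}
An element $a\in\fA$ involves finitely many vectors $f$. By \eqref{e:dense}, there are
$b_k\in\Gamma_\infty$ with $P_{b_k}f\to f$ for each of them. As $\|\alpha(f)\|=\|f\|$, we have
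$\pi_{b_k}a\to\digamma a$ in norm, so $\|\digamma a\|\le\|a\|_\infty$. The extension has dense range,
and a $*$-homomorphism of $C^*$-algebras has closed range.
\end{proof}

\begin{lemma}\label{l:rank}
Let $b\in\Gamma_n$ have orthonormal basis $(e_j)$, and put $\theta_j=\Psi(e_j)$. Then
$\|\theta_j\|\le2$ and
\[
 \pi_b\bPsi(f)=\Psi(P_bf)=\sum_{j=1}^{\dim b}\ang{e_j,f}\,\theta_j\;.
\]
\end{lemma}

\begin{proof}
Since $J$ is antiunitary and $Jb=b$, it preserves $b^\perp$ and so commutes with $P_b$. This gives
the first equality. The second holds because $\Psi$ is complex linear.
\end{proof}

\section{The Noise and the Remainder Equation}

\subsection{Noises and Counterterms}\label{s:noise}

Write $\Lambda=(M^2-\Delta)^{1/2}$. The model of \cite{CHP25a} is given by
$\h=L^2(\R;H^{-1/2-\delta}(\T^2;\C^4))$, with norm $\|\Lambda^{-1/2-\delta}f\|_{L^2}$, and
\[
 Jf=\overline{Uf}\;,\qquad
 U=\Lambda\begin{pmatrix}0&(-\slashed\nabla+M)^{-1}\\
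 -(\overline{\slashed\nabla}+M)^{-1}&0\end{pmatrix}.
\]
We only use that $J$ is antiunitary and commutes with space-time translations.

For $\eta\in L^2(\R\times\T^2)$, define $(\eta*\bPsi)^i(z)=\bPsi(\eta(z-\cdot)\,\mathrm e_i)$, where
$(\mathrm e_i)$ is the standard basis of $\C^4$. Thus $\bPsi_\eps=\rho_\eps*\bPsi$ and
$\Psi_\eps=\digamma\bPsi_\eps$. The stationary solutions of the linear equations are
\[
 X_\eps=(K*\rho_\eps)*\xi\;,\qquad \bZ_\eps=(G*\rho_\eps)*\bPsi\;.
\]
Both are smooth, since all derivatives of the two kernels lie in $L^2$. Set
\[
 c_\eps=\mathbf E\,X_\eps(0,0)^2\;,\qquad C^1_\eps=3\lambda c_\eps\;,\qquad
 \bX_\eps=\big(X_\eps,\;X_\eps^2-c_\eps,\;X_\eps^3-3c_\eps X_\eps\big)\;.
\]

We have $(\D\bZ_\eps)^i(z)=\bPsi(f^i_z)$, where $f^i_z\in\h$ is smooth in $z$ and is the translate
of $f^i_0$ by $z$. The fermionic counterterms are the Wick contractions
\[
 \bC_\eps(z)=\sum_{i=1}^2\big[\ba(Jf^{i+2}_z),\ba^\dagger(f^i_z)\big]_+\;,\qquad
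 C^2_\eps=\digamma\bC_\eps(z)=\sum_{i=1}^2\ang{Jf^{i+2}_z,f^i_z}\;.
\]
The latter does not depend on $z$, by translation invariance. For $b\in\Gamma_\infty$,
\eqref{e:field} and Lemma~\ref{l:rank} give
\begin{equation}\label{e:counter}
 \pi_b\bC_\eps(z)=\sum_{i=1}^2\ang{JP_bf^{i+2}_z,P_bf^i_z}
 =\omega\big(Q(\pi_b\bZ_\eps)(z)\big)\;.
\end{equation}
This is a scalar for every $b$, so $\bC_\eps(z)$ is central in $\fA_\infty$.

\subsection{Exponents and Function Spaces}

Choose $q\in(3,4]$ with $1-\frac2q<\gamma<2-\frac4q$. If $\gamma>\frac12$, which covers the range of
\cite{CHP25a}, take $q=4$. Otherwise take $q$ close to $3$. Since $\kappa<\frac12\le\frac2q$, we can
then fix $\sigma\in(0,\kappa]$ so small that
\begin{equation}\label{e:sigma}
 \max\{\kappa,1-\gamma\}+2\sigma<\tfrac2q\;,\qquad
 \gamma+\sigma<2-\tfrac4q\;,\qquad 3\sigma<1-\tfrac2q\;.
\end{equation}
For a Banach algebra $A$ and a compact interval $I\subset[0,1]$, let
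\begin{align*}
 \CX_I&=C(I;E(A))\cap L^q\big(I;\CC^{2\sigma}(A)\times\CC^{1+2\sigma}(A)^4\big)\;,\\
 \CY_I&=L^{q/3}(I;\CC^{-\sigma}(A))\times L^{q/2}(I;\CC^{-\sigma}(A))^4\;,\\
 \CN&=C([0,1];\CC^{-\sigma}(\C))^3\;.
\end{align*}
These spaces hold the solution, the non-linearity and the bosonic Wick powers respectively. We give
$\CX_I$ the sum of its two norms and abbreviate $\CX=\CX_{[0,1]}$. A \emph{solution} on $[0,T]$
always means a mild solution in $\CX_{[0,T]}$. A \emph{maximal solution} is an element of $\Csol(A)$
that is a solution on each $[0,T]$ on which it is finite.

\subsection{The Da Prato--Debussche Decomposition}

Let $S(t)$ act as $e^{t(\Delta-m^2)}$ on the boson and as $e^{t(\Delta-M^2)}$ on the fermions, and
put $\CI_sf(t)=\int_s^tS(t-r)f(r)\,dr$. For $w=(Y,V)$ and $\bX=(X_1,X_2,X_3)\in\CN$, set
\[
 N(w,\bX)=\Big(-gQ(V)-\lambda\big(Y^3+3X_1Y^2+3X_2Y+X_3\big),\ -g(Y+X_1)\D V\Big)\;.
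\]
The \emph{remainder equation} with data $\Xi=(y,\bX)\in\CX\times\CN$ is
\begin{equation}\label{e:rem}
 w=y+\CI_0N(w,\bX)\;.
\end{equation}
The initial condition, the fermionic linear solution $Z$ and the fermionic counterterm $C$ all go
into the free term
\begin{equation}\label{e:free}
 y[u_0,\bX,Z,C]=S(\cdot)\big(u_0-(X_1(0),Z(0))\big)+(0,Z)+\CI_0(gC,0)\;.
\end{equation}
Indeed, $X_\eps$ is scalar and so commutes with $Y=\phi-X_\eps$. Expanding $\phi^3-3c_\eps\phi$
shows that $u$ solves the lifted system with $u(0)=u_0$ if and only if $w=u-(X_\eps,0)$ solves
\eqref{e:rem} with
\begin{equation}\label{e:data}
 \bX=\bX_\eps\;,\qquad y=y[u_0,\bX_\eps,\bZ_\eps,\bC_\eps]\;.
\end{equation}
In $\cA_n$ and in $\CA$, one takes the images of $\bZ_\eps$ and $\bC_\eps$ under $\pi_n$ and
$\digamma$ respectively.

\section{Estimates on the Noises}

\subsection{The Fermionic Noise at a Point}

Fix $b\in\Gamma_n$ and keep the notation of Lemma~\ref{l:rank}. We have
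\[
 \ang{e_j,f}_\h=\int h_j\cdot f\;,\qquad h_j=\Lambda^{-1-2\delta}\,\overline{e_j}\;,\qquad
 \|\Lambda^{1/2+\delta}h_j\|_{L^2}=\|e_j\|_\h=1\;,
\]
which proves \eqref{e:idea}. For $\eps\in[0,1]$, with $\rho_0$ the Dirac mass, define
\[
 Z^b_\eps=\sum_{j=1}^{\dim b}(G*\rho_\eps*h_j)\,\theta_j\;,\qquad
 C^b_\eps=\omega\big(Q(Z^b_\eps)\big)\;.
\]
For $\eps>0$ these equal $\pi_b\bZ_\eps$ and $\pi_b\bC_\eps$, by Lemma~\ref{l:rank} and
\eqref{e:counter}. The next lemma is the only fermionic estimate in the proof.

\begin{lemma}\label{l:fermion}
Fix $\nu\in(0,1)$ with $\gamma+\nu\le\frac12+\delta$. Uniformly in $n$, $b\in\Gamma_n$ and
$\eps\in[0,1]$,
\begin{align*}
 \|(0,Z^b_\eps)\|_{\CX}&\lesssim n\;,&
 \|(0,Z^b_\eps-Z^b_0)\|_{\CX}&\lesssim n\,\eps^\nu\;,\\
 \|C^b_\eps\|_{L^{q/2}([0,1];\CC^{2\sigma})}&\lesssim n^2\;,&
 \|C^b_\eps-C^b_0\|_{L^{q/2}([0,1];\CC^{2\sigma})}&\lesssim n^2\eps^\nu\;.
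\end{align*}
\end{lemma}

\begin{proof}
Let $h$ be one of the $h_j$, and let $v$ be either $G*h$ or $\eps^{-\nu}(G*\rho_\eps-G)*h$. By
\eqref{e:symbols}, $|\hat v(\zeta)|\lesssim[\zeta]^{\nu-2}|\hat h(\zeta)|$. Write $v(t,k)$ and
$h(t,k)$ for the spatial Fourier coefficients. For $r\in\{q,\infty\}$ and
$\frac1p=\frac12-\frac1r$, the Hausdorff--Young and H\"older inequalities give
\[
 \|v(\cdot,k)\|_{L^r}
 \lesssim\Big(\int_\R\big(|\tau|+\ang{k}^2\big)^{p(\nu-2)/2}d\tau\Big)^{1/p}\|h(\cdot,k)\|_{L^2}
 \lesssim\ang{k}^{\nu-1-2/r}\|h(\cdot,k)\|_{L^2}\;.
\]
The integral converges because $p\ge2$ and $\nu<1$. Multiply by $\ang{k}^{1+\gamma+2/r}$ and take the
$\ell^2$ norm in $k$. By the embedding \eqref{e:sob} and Minkowski's inequality,
\[
 \|v\|_{L^r\CC^{\gamma+2/r}}\lesssim\|v\|_{L^rH^{1+\gamma+2/r}}
 \lesssim\|h\|_{L^2H^{\gamma+\nu}}\lesssim1\;.
\]
For $r=\infty$, this argument also shows that each coefficient is continuous and that the Fourier
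series converges uniformly in time. Hence $v\in C(\R;\CC^\gamma)$. For $r=q$, we have
$\gamma+\frac2q>1+2\sigma$ by \eqref{e:sigma}. Summing over at most $n$ values of $j$ proves the
first line.

By \eqref{e:lin} and \eqref{e:prod}, $Q$ is the diagonal of a bounded bilinear map from
$L^q\CC^{1+2\sigma}\times L^q\CC^{1+2\sigma}$ to $L^{q/2}\CC^{2\sigma}$. Since $\omega$ has norm
one, the second line follows from the first.
\end{proof}

\subsection{Bosonic Wick Powers}

The only probabilistic input is the one needed for the scalar $\Phi^4_2$ equation. It is classical
\cite{DD03}; Appendix~\ref{a:wick} contains a proof for space-time mollifiers.

\begin{lemma}\label{l:boson}
As $\eps\downarrow0$, $\bX_\eps$ converges in probability in $\CN$ to a limit $\bX_0$ that does not
depend on $\rho$.
\end{lemma}

\section{Local Solution Theory}

\subsection{Solving the Equation in a Banach Algebra}

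In this subsection $A$ is an arbitrary Banach algebra, and no constant depends on $A$.

\begin{lemma}\label{l:est}
There is $\vartheta>0$ such that, for every $I=[s,s']\subset[0,1]$,
\begin{equation}\label{e:schauder}
 \|S(\cdot-s)v\|_{\CX_I}\lesssim\|v\|_E\;,\qquad
 \|\CI_sf\|_{\CX_I}\lesssim|I|^\vartheta\|f\|_{\CY_I}\;.
\end{equation}
Moreover, there is $C_1$ such that, if $w,w'\in\CX_I$ and $\bX,\bX'\in\CN$ have norm at most
$R\ge1$, then
\begin{equation}\label{e:lip}
 \big\|\CI_s\big(N(w,\bX)-N(w',\bX')\big)\big\|_{\CX_I}
 \le C_1|I|^\vartheta R^2\big(\|w-w'\|_{\CX_I}+\|\bX-\bX'\|_\CN\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
The semigroup is bounded and strongly continuous on $E$. By \eqref{e:lin}, the norm of $S(t)v$ in
$\CC^{2\sigma}\times(\CC^{1+2\sigma})^4$ is at most a multiple of
$t^{-\sigma-\max\{\kappa,1-\gamma\}/2}\|v\|_E$. This belongs to $L^q(0,1)$ by \eqref{e:sigma}.

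Next, \eqref{e:lin} and Young's convolution inequality in time give, for each component of $f$ and
$1\le p\le r\le\infty$,
\[
 \|\CI_sf\|_{L^r(I;\CC^\beta)}\lesssim|I|^{\mu/2}\|f\|_{L^p(I;\CC^{-\sigma})}\;,\qquad
 \mu=2-\tfrac2p+\tfrac2r-(\beta+\sigma)_+\;,
\]
provided that $\mu>0$. We need four cases:
\[
\begin{array}{l|ccc|c}
 &p&r&\beta&\mu\\\hline
 \text{boson}&q/3&\infty&-\kappa&2-6/q\\
 \text{boson}&q/3&q&2\sigma&2-4/q-3\sigma\\
 \text{fermions}&q/2&\infty&\gamma&2-4/q-\gamma-\sigma\\
 \text{fermions}&q/2&q&1+2\sigma&1-2/q-3\sigma
\end{array}
\]
In each case $\mu>0$, by $q>3$ and \eqref{e:sigma}. Continuity of $\CI_sf$ in time follows by
approximating $f$ with smooth functions. This proves \eqref{e:schauder}.

Finally, $Y$ and $\D V$ belong to $L^q\CC^{2\sigma}$, and the $X_i$ belong to
$L^\infty\CC^{-\sigma}$. Each monomial in $N$ has degree between one and three and contains at most
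one $X_i$. Those in the fermionic component have degree two. By \eqref{e:prod} and H\"older's
inequality in time, each monomial comes from a bounded multilinear map into the corresponding
component of $\CY_I$. Together with \eqref{e:schauder}, this gives \eqref{e:lip}.
\end{proof}

We write $\|\Xi\|=\|y\|_\CX+\|\bX\|_\CN$ for the norm of the data.

\begin{proposition}\label{p:pde}
For every $\Xi\in\CX\times\CN$, equation \eqref{e:rem} has a unique maximal solution
$w\in\Csol(A)$. For every $L\ge1$ there are $\ell_L,R_L,B_L>0$ such that the following holds
whenever $\|\Xi\|\le L$.
\begin{enumerate}
\item[(a)] If $\|w(s)\|_E\le L$, then $\|w(t)\|_E\le R_L$ for $s\le t\le1\wedge(s+\ell_L)$.
\item[(b)] If $\|w\|_T\le L$ and $\|\Xi-\Xi'\|\le1/B_L$, then the maximal solution $w'$ with data
$\Xi'$ satisfies $\|w-w'\|_T\le B_L\|\Xi-\Xi'\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Necessarily $w(0)=y(0)$. Continuing a solution from $[0,s]$ to $I=[s,1\wedge(s+\ell)]$ amounts to
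solving
\begin{equation}\label{e:restart}
 w=y_s+\CI_sN(w,\bX)\;,\qquad y_s=y+S(\cdot-s)\big(w(s)-y(s)\big)\;,
\end{equation}
in $\CX_I$. The term $y_s$ is linear in $(y,w(s))$, and by \eqref{e:schauder} there is $C_0\ge1$ with
$\|y_s\|_{\CX_I}\le C_0(\|y\|_\CX+\|w(s)\|_E)$.

Put $R=R_L=4C_0(L+1)$, and choose $\ell=\ell_L$ with $C_1\ell^\vartheta R^2\le\frac14$. Suppose that
$\|\Xi\|$ and $\|w(s)\|_E$ are at most $L+1$, so that $\|y_s\|_{\CX_I}\le R/2$. By \eqref{e:lip} and
$N(0,0)=0$, the right-hand side of \eqref{e:restart} maps the ball of radius $R$ in $\CX_I$ to
itself, with Lipschitz constant $\frac14$. This gives the continuation and (a). Any two solutions
on $[0,T]$ lie in a common ball, so \eqref{e:lip} on successive short intervals shows that they
agree. As the step $\ell$ depends only on $L$, the solution either extends to $[0,1]$ or its
$E$-norm tends to infinity at the end of its lifetime. It thus defines an element of $\Csol(A)$.

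For (b), put $\eta=\|\Xi-\Xi'\|$ and $d_k=\|w-w'\|_{k\ell\wedge T}$, so that $d_0\le\eta$. As long
as $\eta\le1$ and $d_k\le1$, the preceding step applies to both solutions at $s=k\ell<T$.
Subtracting the two equations \eqref{e:restart} and using \eqref{e:lip} gives
$d_{k+1}\le2C_0(d_k+\eta)$. Take $B_L=(4C_0)^{\lceil1/\ell\rceil}$. If $\eta\le1/B_L$, induction
yields $d_k\le(4C_0)^k\eta\le1$ for all $k\le\lceil1/\ell\rceil$.
\end{proof}

A bounded unital homomorphism $\pi$ of Banach algebras commutes with $S$, $\CI_0$ and
$N(\cdot,\bX)$. By uniqueness, therefore,
\begin{equation}\label{e:functor}
 \text{$\pi$ maps the solution with data $(y,\bX)$ to the solution with data $(\pi y,\bX)$,}
\end{equation}
for as long as the former is finite.

\subsection{Passing to the Limit in \texorpdfstring{$\cA_n$}{An}}

Fix $n$, $u_0\in E(\cA_n)$ and $\bX\in\CN$. For $\eps>0$, let $w_\eps[u_0,\bX]\in\Csol(\cA_n)$ solve
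\eqref{e:rem} with free term $y[u_0,\bX,\pi_n\bZ_\eps,\pi_n\bC_\eps]$. For $\eps\ge0$ and
$b\in\Gamma_n$, consider also the $\CA$-valued data
\[
 \Xi^b_\eps[u_0,\bX]=\big(y[\pi_bu_0,\bX,Z^b_\eps,C^b_\eps],\ \bX\big)\;.
\]
For $\eps>0$, these are the images under $\pi_b$ of the data of $w_\eps[u_0,\bX]$. Since
\eqref{e:free} is linear, \eqref{e:schauder} and Lemma~\ref{l:fermion} show that
$\sup_b\|\Xi^b_0[u_0,\bX]\|<\infty$ and
\begin{equation}\label{e:uniform}
 \sup_{b\in\Gamma_n}\big\|\Xi^b_\eps[u_0',\bX']-\Xi^b_0[u_0,\bX]\big\|
 \lesssim\|u_0'-u_0\|_{E(\cA_n)}+\|\bX'-\bX\|_\CN+n^2\eps^\nu\;.
\end{equation}
Let $w^b\in\Csol(\CA)$ be the maximal solution with data $\Xi^b_0[u_0,\bX]$.

\begin{proposition}\label{p:glue}
There is $w=w_0[u_0,\bX]\in\Csol(\cA_n)$ such that $\pi_bw(t)=w^b(t)$ for all $b\in\Gamma_n$ whenever
$w(t)\ne\infty$. It depends continuously on $(u_0,\bX)$. If $\eps_k\downarrow0$ and $\bX^k\to\bX$ in
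$\CN$, then $w_{\eps_k}[u_0,\bX^k]\to w$.
\end{proposition}

\begin{proof}
The set
\[
 \mathcal T=\Big\{T\in[0,1]:\ \sup_{b\in\Gamma_n}\|w^b\|_T<\infty\Big\}
\]
is an interval containing $0$. Fix $T\in\mathcal T$ and sequences as in the statement. Write
$w_k=w_{\eps_k}[u_0,\bX^k]$, and let $w^b_k$ be the maximal solution with data
$\Xi^b_{\eps_k}[u_0,\bX^k]$. Proposition~\ref{p:pde}(b) applies with one value of $L$ for all $b$,
so \eqref{e:uniform} gives
\begin{equation}\label{e:pointwise}
 \sup_{b\in\Gamma_n}\|w^b_k-w^b\|_T\longrightarrow0\;.
\end{equation}
By \eqref{e:functor}, $\pi_bw_k=w^b_k$ as long as $w_k$ is finite. For large $k$, \eqref{e:sup} and
\eqref{e:pointwise} therefore bound $\|w_k(t)\|_{E(\cA_n)}$ uniformly over all $t\le T$ before
blow-up. Hence $w_k$ is finite on $[0,T]$. The same two formulas show that $(w_k)$ is Cauchy in
$C([0,T];E(\cA_n))$. Its limit $w$ satisfies $\pi_bw=w^b$ for all $b$, so by \eqref{e:sup} it does
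not depend on the sequences or on $T$. This defines $w$ on $\mathcal T$.

Suppose that $s\in\mathcal T$ and $\|w(s)\|_E\le L$, where $L\ge1\vee\sup_b\|\Xi^b_0[u_0,\bX]\|$.
Proposition~\ref{p:pde}(a), applied to every $w^b$, gives $1\wedge(s+\ell_L)\in\mathcal T$. Thus
either $\mathcal T=[0,1]$, or $\mathcal T=[0,T_*)$ with $T_*>0$ and $\|w(s)\|_E\to\infty$ as
$s\uparrow T_*$. Setting $w=\infty$ outside $\mathcal T$, we obtain an element of $\Csol(\cA_n)$
with $w_k\to w$.

Finally, let $T\in\mathcal T$ and let $(u_0',\bX')$ be close enough to $(u_0,\bX)$. By
\eqref{e:uniform} with $\eps=0$ and Proposition~\ref{p:pde}(b), $T$ also belongs to the interval
associated with $(u_0',\bX')$. By \eqref{e:sup}, the same estimate bounds
$\|w_0[u_0',\bX']-w\|_T$ by a multiple of $\|u_0'-u_0\|_E+\|\bX'-\bX\|_\CN$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:end}

For $\eps>0$, the functions $X_\eps$, $\bZ_\eps$ and $\bC_\eps$ are smooth, so the data
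\eqref{e:data} belong to $\CX\times\CN$ in each of the algebras $\CA$, $\fA_\infty$ and $\cA_n$.
Part~1 now follows from Proposition~\ref{p:pde}, from \eqref{e:functor} applied to $\digamma$ and
$\pi_n$, and from Lemma~\ref{l:onto}.

For part~2, we have $u_\eps=w_\eps[u_0,\bX_\eps]+(X_\eps,0)$. Define
\[
 u=w_0[u_0,\bX_0]+(X_0,0)\;,
\]
where $X_0$ is the first component of $\bX_0$. For each $t$ and $\eps\ge0$, the map
$\bX\mapsto w_\eps[u_0,\bX](t)$ is finite on an open subset of the separable space $\CN$ and
continuous there. Hence $u_\eps$ and $u$ are measurable. By Lemma~\ref{l:boson}, every sequence
$\eps_k\downarrow0$ has a subsequence along which $\bX_{\eps_k}\to\bX_0$ almost surely. Along this
subsequence $u_{\eps_k}\to u$ almost surely, by Proposition~\ref{p:glue} and $\sigma\le\kappa$.
Since $u(\tau_L)\ne\infty$, this proves \eqref{e:conv}.

The continuity in part~3 is contained in Proposition~\ref{p:glue}. The solutions $w^b$ depend
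neither on $\rho$ nor on the index $n$ for which $b\in\Gamma_n$, which gives the other two
assertions. To remove the fermionic counterterm, set $\bC_\eps$, $C^2_\eps$ and $C^b_\eps$ to zero
in \eqref{e:data} and in the present section. The bound \eqref{e:uniform} and the rest of the
argument are unchanged. \qed

\begin{remark}
No parity assumption on $u_0$ was needed. If its bosonic component is even and its fermionic
components are odd, as in \cite{CHP25a}, the Picard iterates have the same property. So do $u_\eps$
and $u$, since the even and odd subspaces are closed.
\end{remark}

\appendix

\section{H\"older--Besov Spaces}\label{a:besov}

We use the following standard inequalities \cite[Chapter~2]{BCD11}. Here $f,f'$ are $A$-valued, $X$
is scalar, $0<t\le1$ and $0<\sigma<\frac12$:
\begin{gather}
 \|\partial_if\|_{\beta-1}\lesssim\|f\|_\beta\;,\qquad
 \|e^{t\Delta}f\|_{\beta'}\lesssim t^{-(\beta'-\beta)_+/2}\|f\|_\beta\;,\label{e:lin}\\
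 \|ff'\|_{2\sigma}\lesssim\|f\|_{2\sigma}\|f'\|_{2\sigma}\;,\qquad
 \|Xf\|_{-\sigma}\lesssim\|X\|_{-\sigma}\|f\|_{2\sigma}\;,\label{e:prod}\\
 \|X\|_\beta\lesssim\|X\|_{H^{\beta+1}(\T^2)}\;.\label{e:sob}
\end{gather}
Only the scalar statements need to be quoted. By Hahn--Banach, $\|f\|_\beta$ is the supremum of
$\|\chi\circ f\|_\beta$ over the unit ball of functionals $\chi\in A^*$. Thus every scalar estimate
that is linear in $f$ holds for $A$-valued $f$, with the same constant. For the same reason,
$\|\cdot\|_{2\sigma}$ is equivalent to the classical H\"older norm, uniformly in $A$. For that norm,
the first bound in \eqref{e:prod} follows from submultiplicativity in $A$.

\begin{lemma}\label{l:onto}
For every $\beta$, the map $\digamma\colon\CC^\beta(\fA_\infty)\to\CC^\beta(\CA)$ is surjective.
\end{lemma}

\begin{proof}
The induced $*$-homomorphism $C(\T^2;\fA_\infty)\to C(\T^2;\CA)$ has dense range, so it is a
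quotient map of $C^*$-algebras. Given $f\in\CC^\beta(\CA)$, choose preimages $g_j$ of $\Delta_jf$ with
$\|g_j\|_{L^\infty}\le2\|\Delta_jf\|_{L^\infty}=o(2^{-j\beta})$. The series
$\sum_j\sum_{|i-j|\le1}\Delta_ig_j$ converges in $\CC^\beta(\fA_\infty)$, and its image is $f$.
\end{proof}

\section{Proof of Lemma~\ref{l:boson}}\label{a:wick}

We follow the usual Fourier computation; see for instance \cite{MWX17}. We use the Wiener isometry
and the equivalence of all $L^p$ norms, $2\le p<\infty$, on a fixed Wiener chaos
\cite[Chapter~1]{Nua06}.

For $d\in\{1,2,3\}$, the $d$-th component of $\bX_\eps(z)$ is the multiple Wiener integral of
$(K*\rho_\eps)(z-\cdot)^{\otimes d}$. Let $W$ be the $d$-th component of $\bX_\eps-\bX_{\eps'}$,
where $0<\eps'\le\eps$ and the two mollifiers may differ. In this appendix, put $\nu=\sigma/12$.

In the Fourier transform of the kernel of $W$, the difference of the mollifiers contributes a factor
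$O(\eps^\nu\prod_i[\zeta_i]^\nu)$, by \eqref{e:symbols}. A time increment contributes
$|e^{i(t-s)(\tau_1+\dots+\tau_d)}-1|\lesssim|t-s|^{\nu/2}\prod_i[\zeta_i]^\nu$. The Wiener isometry
and Plancherel's theorem therefore give
\begin{align*}
 \mathbf E\,|\Delta_jW(t,x)-\Delta_jW(s,x)|^2
 &\lesssim\eps^{2\nu}|t-s|^\nu\sum_{|k_1+\dots+k_d|\lesssim2^j}\ \prod_{i=1}^d
   \int_\R[\zeta_i]^{4\nu-4}\,d\tau_i\\
 &\lesssim\eps^{2\nu}|t-s|^\nu\sum_{|k_1+\dots+k_d|\lesssim2^j}\ \prod_{i=1}^d\ang{k_i}^{4\nu-2}
 \ \lesssim\ \eps^{2\nu}|t-s|^\nu\,2^{\sigma j}\;.
\end{align*}
The last step uses $4d\nu\le\sigma$ and the convolution bound
\[
 \sum_{k'}\ang{k'}^{a-2}\ang{k-k'}^{a'-2}\lesssim\ang{k}^{a+a'-2}\qquad(a,a'>0,\ a+a'<2)\;.
\]
Equivalence of moments and Bernstein's inequality
$\|\Delta_jf\|_{L^\infty}\lesssim2^{2j/p}\|\Delta_jf\|_{L^p}$ yield
\[
 \mathbf E\,\|W(t)-W(s)\|_{-\sigma}^p
 \lesssim\eps^{\nu p}|t-s|^{\nu p/2}\sum_j2^{(2-\sigma p/2)j}\;.
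\]
Choose $p>2/\nu$, so that the sum converges. The same calculation without the time increment gives
$\mathbf E\|W(0)\|^p_{-\sigma}\lesssim\eps^{\nu p}$. Kolmogorov's continuity criterion then gives
$\mathbf E\sup_{t\le1}\|W(t)\|_{-\sigma}^p\lesssim\eps^{\nu p}$. Hence $(\bX_\eps)$ is Cauchy in
$L^p$ with values in $\CN$, and its limit does not depend on the mollifier. \qed

\begin{thebibliography}{ABDG22}

\bibitem[ABDG22]{ABDG22}
S.~Albeverio, L.~Borasi, F.~C.~De Vecchi and M.~Gubinelli.
Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions.
\emph{Probab. Theory Related Fields} \textbf{183} (2022), 909--995.

\bibitem[BCD11]{BCD11}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin.
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem[BR97]{BR97}
O.~Bratteli and D.~W.~Robinson.
\emph{Operator Algebras and Quantum Statistical Mechanics 2}. Second edition, Springer, 1997.

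\bibitem[CHP25a]{CHP25a}
A.~Chandra, M.~Hairer and M.~Peev.
A dynamical Yukawa$_2$ model.
\emph{Commun. Math. Phys.} \textbf{406} (2025), article 2. arXiv:2305.07388.

\bibitem[CHP25b]{CHP25b}
A.~Chandra, M.~Hairer and M.~Peev.
Noncommutative regularity structures. arXiv:2509.07948.

\bibitem[DD03]{DD03}
G.~Da Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.

\bibitem[DFG22]{DFG22}
F.~C.~De Vecchi, L.~Fresta and M.~Gubinelli.
A stochastic analysis of subcritical Euclidean fermionic field theories. arXiv:2210.15047.

\bibitem[DV75]{DV75}
M.~Dubois-Violette.
A generalization of the classical moment problem on $*$-algebras with applications to relativistic
quantum theory.~I. \emph{Commun. Math. Phys.} \textbf{43} (1975), 225--254.

\bibitem[GJ71]{GJ71}
J.~Glimm and A.~Jaffe.
The Yukawa$_2$ quantum field theory without cutoffs.
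\emph{J. Funct. Anal.} \textbf{7} (1971), 323--357.

\bibitem[Hai14]{Hai14}
M.~Hairer.
A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[MWX17]{MWX17}
J.-C.~Mourrat, H.~Weber and W.~Xu.
Construction of $\Phi^4_3$ diagrams for pedestrians.
In \emph{From Particle Systems to Partial Differential Equations}, Springer, 2017.

\bibitem[Nua06]{Nua06}
D.~Nualart.
\emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem[OS73]{OS73}
K.~Osterwalder and R.~Schrader.
Euclidean Fermi fields and a Feynman--Kac formula for boson-fermion models.
\emph{Helv. Phys. Acta} \textbf{46} (1973), 277--302.

\bibitem[PW81]{PW81}
G.~Parisi and Y.~S.~Wu.
Perturbation theory without gauge fixing. \emph{Sci. Sinica} \textbf{24} (1981), 483--496.

\bibitem[Sch18]{Sch18}
P.~Sch\"onbauer.
Malliavin calculus and density for singular stochastic partial differential equations.
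arXiv:1809.03570.

\end{thebibliography}

\end{document}
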